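\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{maintheorem}
\newtheorem{matheorem}[maintheorem]{Main Theorem}
\newtheorem{theoremint}[maintheorem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rest}{\mathord{\restriction}}

\title{On Copies of $\beta\omega_1$ and the Rudin--Frol\'ik Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

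\begin{abstract}
If two embeddings of $\beta\omega$ into itself send $p$ and $q$ to the same point, then some embedding sends one of $p,q$ to the other. Dow asked whether this fails for uniform ultrafilters on $\omega_1$ and embeddings of $\beta\omega_1$. We show that the answer is independent of ZFC. For regular $\kappa$, Martin's Axiom for $\kappa^+$ dense sets implies that the classical theorem holds for $\beta\kappa$. If $\kappa$ is uncountable, $\kappa^{<\kappa}=\kappa$, $2^\kappa=\kappa^+$, and there is no measurable cardinal $\leq\kappa$, then it fails for a pair of uniform ultrafilters on $\kappa$. We also give a model in which the first failure occurs at $\omega_2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the ways in which two copies of $\beta\kappa$ can meet inside a space of ultrafilters. It belongs to a line of work which tells the points of such a space apart by the copies of $\beta\kappa$ that pass through them. Given ultrafilters $p$ on $X$ and $r$ on $Y$, write
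$$p\sqsubseteq r\quad\text{if there is a topological embedding }f:\beta X\to\beta Y\text{ with }f(p)=r.$$
For $X=Y=\omega$ this is the Rudin--Frol\'ik order. Frol\'ik \cite{Frolik67} used it to prove in ZFC that $\beta\omega\setminus\omega$ is not homogeneous, and Blass \cite{Blass} related it to end extensions of models of arithmetic. Its basic structural property is that it is tree-like; see also \cite[Theorem 16.16]{CN}.

\begin{theorem}[Frol\'ik \cite{Frolik67}, M.~E.~Rudin \cite{Rudin}]\label{classical}
If $p,q,r\in\beta\omega$, $p\sqsubseteq r$ and $q\sqsubseteq r$, then $p\sqsubseteq q$ or $q\sqsubseteq p$.
\end{theorem}

Parts of the theory extend to uncountable cardinals. For instance, Hart \cite{Hart} adapted a construction of Butkovi\v{c}ov\'a to obtain Rudin--Frol\'ik chains of length $(2^\kappa)^+$ in $\beta\kappa$. Theorem \ref{classical} is harder to extend. Its proof uses the fact that two countable subsets of $\beta\omega$, each missing the closure of the other, have disjoint closures, and this is false for sets of size $\aleph_1$. At a measurable cardinal $\kappa$ the theorem itself fails: a nonprincipal ultrafilter on $\omega$ and a nonprincipal $\kappa$-complete ultrafilter on $\kappa$ commute, and so they are incomparable predecessors of their product (see \cite[Chapter 5]{Goldberg} for commuting ultrafilters). This says nothing about small cardinals, and Dow \cite{Dow90} included the first uncountable case in his list in \emph{Open Problems in Topology}:

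\begin{question}[Dow]\label{Dow question}
Are there uniform ultrafilters $p,q$ on $\omega_1$ and embeddings $f,g:\beta\omega_1\to\beta\omega_1$ such that $f(p)=g(q)$, while no embedding takes $p$ to $q$ or $q$ to $p$?
\end{question}

To our knowledge, neither answer was known to be consistent. We prove that both are.

\begin{matheorem}\label{Main 1}
Let $\kappa$ be regular and assume $\MA_{\kappa^+}$. Let $p,q\in\beta\kappa$ and let $r$ be an ultrafilter on any set. If $p\sqsubseteq r$ and $q\sqsubseteq r$, then $p\sqsubseteq q$ or $q\sqsubseteq p$.
\end{matheorem}

The proof does not try to separate the two copies of $\beta\kappa$. We map them into the space of ultrafilters on a countable tree, so that the isolated points of one copy concentrate on distinct branches. The closure of these branches retracts onto that copy. The main step, Proposition \ref{MA gives Sep}, shows that this closure cannot be reached by $\kappa$ many nonprincipal ultrafilters from outside. The same proof applies to the version of the Rudin--Frol\'ik order defined by strongly discrete sets (Corollary \ref{strong RF}).

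In the other direction we have:

\begin{matheorem}\label{Main 2}
Suppose that $\kappa$ is uncountable, $\kappa^{<\kappa}=\kappa$, $2^\kappa=\kappa^+$, and there is no measurable cardinal $\leq\kappa$. Then there are uniform ultrafilters $p,q,r$ on $\kappa$ such that $p\sqsubseteq r$ and $q\sqsubseteq r$, but $p\not\sqsubseteq q$ and $q\not\sqsubseteq p$.
\end{matheorem}

Here we glue two copies of $\beta\kappa$ along the space $U(\kappa)$ of uniform ultrafilters. This space sits in the first copy in the usual way. It sits in the second as an analogue of Dow's nontrivial copy of $\beta\omega\setminus\omega$ \cite{Dow14}.

Thus the answer to Question \ref{Dow question} is positive under GCH and negative under $\MA_{\aleph_2}$. A negative answer is also possible with a smaller continuum:

\begin{theoremint}\label{Independence}
Question \ref{Dow question} is independent of ZFC. Moreover, it is consistent with $\MA$ and $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ that the analogue of Theorem \ref{classical} holds for $\beta\omega_1$ and fails for $\beta\omega_2$.
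\end{theoremint}

\section{Preliminaries}

\subsection{Ultrafilters and embeddings}
We identify $X$ with the set of principal ultrafilters in $\beta X$, and for $A\subseteq X$ we identify $\beta A$ with $\{p\in\beta X\mid A\in p\}$. A function $\tau:X\to Y$ induces the continuous map $\tau_*:\beta X\to\beta Y$ given by $\tau_*(p)=\{B\mid\tau^{-1}[B]\in p\}$. A statement holds for \emph{$p$-most} $x$ if it holds on a set in $p$, and a function is \emph{constant mod $p$} if it is constant on a set in $p$.

Every function $f:X\to\beta Y$ has a unique continuous extension to $\beta X$, which we also call $f$. It satisfies
$$B\in f(p)\iff\hat f(B)\in p,\qquad\text{where }\hat f(B)=\{x\in X\mid B\in f(x)\}.$$
By Stone duality, $f\mapsto\hat f$ is a bijection between the continuous maps $\beta X\to\beta Y$ and the Boolean homomorphisms $P(Y)\to P(X)$, and $f$ is an embedding iff $\hat f$ is onto.

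\begin{lemma}\label{lifting functions}
Let $f:\beta X\to\beta Y$ be an embedding and let $n:X\to\omega$. There is $m:Y\to\omega$ which, for every $x\in X$, is constant mod $f(x)$ with value $n(x)$.
\end{lemma}
\begin{proof}
Choose $Y_k\subseteq Y$ with $\hat f(Y_k)=n^{-1}\{k\}$. Let $m(y)$ be the least $k$ with $y\in Y_k$, or $0$ if there is none. If $n(x)=k$, then $Y_k\setminus\bigcup_{i<k}Y_i\in f(x)$.
\end{proof}

\begin{lemma}\label{local}
Let $\kappa$ be infinite, $p,q\in\beta\kappa$ and $A\in p$. If $h:\beta A\to\beta\kappa$ is an embedding and $h(p)=q$, then $p\sqsubseteq q$.
\end{lemma}
\begin{proof}
Pick $Y\subseteq\kappa$ of size $\kappa$ with $Y\notin q$. Then $A'=\{\alpha\in A\mid Y\notin h(\alpha)\}$ is in $p$. Let $e:\kappa\setminus A'\to Y$ be injective. The embeddings $h\rest\beta A'$ and $e_*$ have disjoint ranges, so their union is an embedding of $\beta\kappa$ which takes $p$ to $q$.
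\end{proof}

\begin{lemma}\label{padding}
For every set $Y$ there is a homomorphism of $P(Y\times\omega)$ onto $P(Y)$ which sends each $Y\times\{k\}$ to $\emptyset$. Hence there is an embedding $\beta Y\to\beta(Y\times\omega)$ such that the projection to $\omega$ is not constant mod any point of its range.
\end{lemma}
\begin{proof}
Fix a nonprincipal ultrafilter $u$ on $\omega$, and send $B\subseteq Y\times\omega$ to the set $\{y\mid\{k\mid(y,k)\in B\}\in u\}$.
\end{proof}

A \emph{weak $P_{\kappa^+}$-point} of $U(\kappa)$ is a point $p\in U(\kappa)$ which is not in the closure of any subset of $U(\kappa)\setminus\{p\}$ of size at most $\kappa$. Apart from textbook material, we use the following two theorems.

\begin{theorem}[Baker--Kunen \cite{BK}]\label{Baker-Kunen}
If $\kappa$ is regular, then $U(\kappa)$ has a weak $P_{\kappa^+}$-point.
\end{theorem}

\begin{theorem}[Todor\v{c}evi\'c \cite{Tod87}]\label{coloring}
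If $\kappa$ is regular, there is a function $[\kappa^+]^2\to\kappa$ which maps $[I]^2$ onto $\kappa$ for every $I\subseteq\kappa^+$ of size $\kappa^+$.
\end{theorem}

\subsection{Cohen algebras}\label{Cohen section}
Let $\theta$ be an infinite cardinal and let $\B$ be the regular open algebra of $2^\theta$. A finite partial function $s$ from $\theta$ to $2$ determines a clopen set $[s]$. We put $e_\zeta=\{x\in2^\theta\mid x(\zeta)=1\}$. For $J\subseteq\theta$, let $\B_J$ be the complete subalgebra consisting of all joins of sets $[s]$ with $\dom(s)\subseteq J$.

By the countable chain condition, each element of $\B_J$ lies in $\B_{J'}$ for some countable $J'\subseteq J$, and $|\B_J|\leq(|J|+2)^{\aleph_0}$. If $\xi\notin J$, then the elements of $\B_{J\cup\{\xi\}}$ are those of the form $(b\wedge e_\xi)\vee(b'\wedge-e_\xi)$ with $b,b'\in\B_J$.

\begin{lemma}\label{amalgamation}
Let $U$ and $U'$ be ultrafilters on $\B_J$ and $\B_{J'}$ respectively, which agree on $\B_{J\cap J'}$. Then $b\wedge b'\neq0$ for all $b\in U$ and $b'\in U'$.
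\end{lemma}
\begin{proof}
Let $S$ be the set of $s$ with $\dom(s)\subseteq J$ and $[s]\leq b$, and let $\bar b=\bigvee_{s\in S}[s\rest J']$. Then $b\leq\bar b\in\B_{J\cap J'}$, so $\bar b\in U'$ and $\bar b\wedge b'\neq0$. Hence there are $s\in S$ and $s'$ such that $\dom(s')\subseteq J'$, $[s']\leq b'$, and $s\rest J'$ is compatible with $s'$. Then $s\cup s'$ is a function and $[s\cup s']\leq b\wedge b'$.
\end{proof}

The next lemma is the device by which van Douwen embedded $P$-spaces into extremally disconnected spaces; see \cite{DvM} and \cite{HvM}.

\begin{lemma}[van Douwen]\label{translation}
There are ultrafilters $u[z]$ on $\B$, for $z\subseteq\theta$, such that:
\begin{enumerate}
\item $e_\zeta\in u[z]$ iff $\zeta\in z$;
\item if $z\cap J=z'\cap J$, then $u[z]$ and $u[z']$ agree on $\B_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an ultrafilter $u$ on $\B$ containing every $-e_\zeta$. Let $\pi_z$ be the automorphism of $\B$ induced by flipping the coordinates in $z$, and set $u[z]=\pi_z^{-1}[u]$. Item (1) is immediate, and (2) holds because $\pi_z\rest\B_J$ depends only on $z\cap J$.
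\end{proof}

\section{Comparing embeddings under Martin's Axiom}

\subsection{Separating ultrafilters from branches}
Let $T=\omega^{<\omega}$. Everything we say about $T$ applies to $C^{<\omega}$ for any countable $C$, by identifying $C$ with a subset of $\omega$. For $x\in\omega^\omega$ let $a_x=\{x\rest k\mid k<\omega\}$. An ultrafilter on $T$ \emph{runs along $x$} if it is nonprincipal and contains $a_x$. For $Z\subseteq\omega^\omega$ let
$$\F_Z=\{N\subseteq T\mid a_x\setminus N\text{ is finite for all }x\in Z\},\qquad K_Z=\{w\in\beta T\mid\F_Z\subseteq w\}.$$
The set $K_Z$ is closed, and it contains every ultrafilter which runs along a member of $Z$. An ultrafilter lies outside $K_Z$ iff it contains a set whose intersection with $a_x$ is finite for every $x\in Z$.

The first lemma is a standard form of the fact that small sets of reals are $Q$-sets under Martin's Axiom \cite{MS}.

\begin{lemma}\label{Q lemma}
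Assume $\MA_\kappa$. If $Y,Z\subseteq\omega^\omega$ are disjoint and have size at most $\kappa$, then there is $N\in\F_Y$ with $T\setminus N\in\F_Z$.
\end{lemma}
\begin{proof}
Force with finite partial functions $n$ from $Y\cup Z$ to $\omega$ such that
$$\{y\rest k\mid k\geq n(y)\}\cap\{z\rest k\mid k\geq n(z)\}=\emptyset$$
for all $y\in Y\cap\dom(n)$ and $z\in Z\cap\dom(n)$. Given $n$, choose $M$ such that $x\mapsto x\rest M$ is injective on $\dom(n)$. Record $M$ and, for each $x\in\dom(n)$, the triple consisting of $x\rest M$, $n(x)$ and the truth value of $x\in Y$. There are countably many records, and two conditions with the same record are compatible. So the poset is ccc. Any point can be added to the domain of a condition by giving it a large value. Hence $\MA_\kappa$ yields a total $n$, and $N=\{y\rest k\mid y\in Y,\ k\geq n(y)\}$ works.
\end{proof}

Let $Z=\{z_\gamma\mid\gamma\in B\}$ be enumerated without repetitions. Say that $N\subseteq T$ \emph{codes} $Y\subseteq B$ if $a_{z_\gamma}\setminus N$ is finite for $\gamma\in Y$ and $a_{z_\gamma}\cap N$ is finite for $\gamma\in B\setminus Y$.

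\begin{corollary}\label{retraction}
Assume $\MA_\kappa$ and $|B|\leq\kappa$. There is a continuous map $R:K_Z\to\beta B$ such that, whenever $N$ codes $Y$,
$$Y\in R(w)\iff N\in w.$$
If $w_\gamma$ runs along $z_\gamma$ for each $\gamma\in B$, then the continuous extension of $\gamma\mapsto w_\gamma$ maps $\beta B$ into $K_Z$ and has $R$ as a left inverse. In particular, it is an embedding.
\end{corollary}
\begin{proof}
By Lemma \ref{Q lemma}, every $Y\subseteq B$ has a code. Two codes of $Y$ agree on a set in $\F_Z$. Complements and intersections of codes are codes of the corresponding complements and intersections. So the displayed formula defines an ultrafilter $R(w)$ for each $w\in K_Z$, and $R$ is continuous. For the second part, note that $K_Z$ is closed and that $R(w_\gamma)=\gamma$, since $a_{z_\gamma}$ codes $\{\gamma\}$.
\end{proof}

\begin{definition}
$\Sep(\kappa)$ is the following statement. Suppose that $Z\subseteq\omega^\omega$ has size at most $\kappa$, and that $W$ is a set of at most $\kappa$ nonprincipal ultrafilters on $T$ with $W\cap K_Z=\emptyset$. Then some $N\in\F_Z$ belongs to no member of $W$.
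\end{definition}

Each $w\in W$ contains a set $c$ which is almost disjoint from the branches in $Z$. One cannot in general find $N\in\F_Z$ almost disjoint from all these sets, because they may form a Luzin gap with the branches. We shall instead add $\kappa^+$ many members of $\F_Z$ at once, and make each pair of them responsible for only countably many of the sets $c$. A counting argument, like the one which derives the regularity of ultrafilters from a family of eventually different functions \cite{BeK}, then shows that one of the new sets works.

Call a function $d:[\kappa^+]^2\to[\kappa]^{\leq\aleph_0}$ \emph{rich} if, for every $\alpha<\kappa$ and every $I\subseteq\kappa^+$ of size $\kappa^+$, there are $\xi<\eta$ in $I$ with $\alpha\in d(\xi,\eta)$. By Theorem \ref{coloring}, a rich function exists for every regular $\kappa$.

\begin{lemma}\label{the forcing}
Let $d:[\kappa^+]^2\to[\kappa]^{\leq\aleph_0}$, let $Z\subseteq\omega^\omega$ have size at most $\kappa$, and let $\vec c=\langle c_\alpha\mid\alpha<\kappa\rangle$ be a sequence of subsets of $T$ such that $c_\alpha\cap a_x$ is finite for all $\alpha<\kappa$ and $x\in Z$. There are a ccc poset $\mathbb P(d,Z,\vec c)$ and $\kappa^+$ many dense sets such that any filter meeting them yields sets $N_\xi\in\F_Z$, for $\xi<\kappa^+$, with
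\begin{equation}\label{small intersections}
N_\xi\cap N_\eta\cap c_\alpha\text{ finite whenever }\xi<\eta\text{ and }\alpha\in d(\xi,\eta).
\end{equation}
\end{lemma}
\begin{proof}
Let $D$ be the set of triples $(\xi,\eta,\alpha)$ with $\xi<\eta<\kappa^+$ and $\alpha\in d(\xi,\eta)$. A condition is a pair $s=(n_s,m_s)$ such that:
\begin{enumerate}
\item $n_s$ is a finite partial function from $\kappa^+\times Z$ to $\omega$;
\item $m_s$ is a finite partial function from $D$ to $[T]^{<\omega}$;
\item $N^s_\xi\cap N^s_\eta\cap c_\alpha\subseteq m_s(\xi,\eta,\alpha)$ for all $(\xi,\eta,\alpha)\in\dom(m_s)$, where
$$N^s_\xi=\{x\rest k\mid(\xi,x)\in\dom(n_s),\ k\geq n_s(\xi,x)\}.$$
\end{enumerate}
A stronger condition extends both functions.

Any $(\xi,x)$ can be added to $\dom(n_s)$: choose its value so large that the corresponding tail of $a_x$ misses the finitely many sets $c_\alpha$ mentioned by $m_s$. Any $(\xi,\eta,\alpha)\in D$ can be added to $\dom(m_s)$, since $N^s_\xi\cap c_\alpha$ is finite. If a filter $G$ meets the resulting $\kappa^+$ dense sets, then the sets $N_\xi=\bigcup_{s\in G}N^s_\xi$ are as required.

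It remains to verify the ccc. For a condition $s$, let $I_s$ be the set of ordinals which occur as the first coordinate of a pair in $\dom(n_s)$, or as one of the first two coordinates of a triple in $\dom(m_s)$. Let $Z_s$ be the set of members of $Z$ occurring in $\dom(n_s)$. Choose $M_s$ such that $x\mapsto x\rest M_s$ is injective on $Z_s$.

Given uncountably many conditions, we may assume that the sets $I_s$ form a $\Delta$-system with root $I$, and that $M_s=M$ is constant. There are only countably many possibilities for
$$\{(\xi,x\rest M,n_s(\xi,x))\mid(\xi,x)\in\dom(n_s),\ \xi\in I\}.$$
Since the values of $d$ are countable, there are also only countably many possibilities for the restriction of $m_s$ to the triples $(\xi,\eta,\alpha)$ with $\xi,\eta\in I$. Choose distinct $s,s'$ in our family which agree on both objects. We show that their coordinatewise union is a condition.

Clearly $m_s\cup m_{s'}$ is a function. So is $n_s\cup n_{s'}$: if $(\xi,x)$ is in both domains, then $\xi\in I$, and $x$ is the only member of $Z_{s'}$ which extends $x\rest M$. We also observe:
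\begin{equation}\label{transfer}
\text{if }\xi\in I_s,\ x\in Z_s\text{ and }t\in a_x\cap N^{s'}_\xi,\text{ then }t\in N^s_\xi.
\end{equation}
Indeed, there is $y'$ such that $t\in a_{y'}$ and $|t|\geq n_{s'}(\xi,y')$. In particular $\xi\in I$. So there is $y\in Z_s$ with $y\rest M=y'\rest M$ and $n_s(\xi,y)=n_{s'}(\xi,y')$. If $|t|\leq M$, then $t\in a_y$. If $|t|>M$, then $x\rest M=y\rest M$, so $x=y$ and again $t\in a_y$. This proves (\ref{transfer}).

By symmetry, it suffices to check (3) for $(\xi,\eta,\alpha)\in\dom(m_s)$. Let
$$t\in(N^s_\xi\cup N^{s'}_\xi)\cap(N^s_\eta\cup N^{s'}_\eta)\cap c_\alpha.$$
If $t\in a_x$ for some $x\in Z_s$, then $t\in N^s_\xi\cap N^s_\eta$ by (\ref{transfer}), and so $t\in m_s(\xi,\eta,\alpha)$. Otherwise $t\in N^{s'}_\xi\cap N^{s'}_\eta$. Then $\xi,\eta\in I$, so the triple is in $\dom(m_{s'})$, and $t\in m_{s'}(\xi,\eta,\alpha)=m_s(\xi,\eta,\alpha)$.
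\end{proof}

\begin{proposition}\label{MA gives Sep}
Suppose that $d$ is rich, and that for all $Z$ and $\vec c$ as in Lemma \ref{the forcing} there are sets $N_\xi\in\F_Z$, for $\xi<\kappa^+$, satisfying \textup{(\ref{small intersections})}. Then $\Sep(\kappa)$ holds. In particular, $\MA_{\kappa^+}$ implies $\Sep(\kappa)$ for regular $\kappa$.
\end{proposition}
\begin{proof}
Let $Z$ and $W=\{w_\alpha\mid\alpha<\kappa\}$ be as in $\Sep(\kappa)$. Choose $c_\alpha\in w_\alpha$ which has finite intersection with $a_x$ for all $x\in Z$, and let $\langle N_\xi\mid\xi<\kappa^+\rangle$ satisfy (\ref{small intersections}). Since $w_\alpha$ is nonprincipal, the set $I_\alpha=\{\xi\mid N_\xi\in w_\alpha\}$ contains no $\xi<\eta$ with $\alpha\in d(\xi,\eta)$. By richness, $|I_\alpha|\leq\kappa$. So there is $\xi<\kappa^+$ outside $\bigcup_{\alpha<\kappa}I_\alpha$, and $N_\xi$ is as required.
\end{proof}

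\subsection{A normal form for embeddings}
We now send the isolated points of a copy of $\beta\kappa$ to ultrafilters which run along branches, while keeping control of $\kappa$ many other points.

\begin{lemma}\label{normal form}
Assume $\MA_\kappa$ and $\Sep(\kappa)$. Let $f:\beta\kappa\to\beta\Lambda$ be an embedding, and let $f[\kappa]\subseteq W\subseteq\beta\Lambda$ with $|W|\leq\kappa$. Suppose that $k_0:\Lambda\to\omega$ is not constant mod any $w\in W$. Then there are functions $m:\Lambda\to\omega$ and $\tau:\Lambda\to2^{<\omega}$, and distinct $x_\alpha\in2^\omega$ for $\alpha<\kappa$, such that:
\begin{enumerate}
\item for each $\alpha<\kappa$, $m$ is constant mod $f(\alpha)$ and $\tau_*(f(\alpha))$ runs along $x_\alpha$;
\item if $w\in W$ and $m$ is constant mod $w$, then either $\tau$ is constant mod $w$, or $\tau_*(w)$ runs along some $x_\alpha$.
\end{enumerate}
\end{lemma}
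\begin{proof}
Since $\MA_\kappa$ implies $\kappa<2^{\aleph_0}$, we can choose distinct $x_\alpha\in2^\omega$. Let $Z=\{x_\alpha\mid\alpha<\kappa\}$. For $i<\omega$, Lemma \ref{lifting functions} gives $m_i:\Lambda\to2$ which is constant mod each $f(\alpha)$, with value $x_\alpha(i)$. Put
$$\sigma(\lambda)=\langle m_i(\lambda)\mid i<k_0(\lambda)\rangle.$$
For each $w\in W$ there is a unique $x_w\in2^\omega$ such that, for every $k$, $\sigma(\lambda)$ extends $x_w\rest k$ for $w$-most $\lambda$. Note that $x_{f(\alpha)}=x_\alpha$.

Let $W_0$ be the set of $w\in W$ such that $\sigma(\lambda)\notin a_{x_w}$ for $w$-most $\lambda$. For $w\in W_0$ and such $\lambda$, let $\sigma_w(\lambda)$ be the shortest initial segment of $\sigma(\lambda)$ outside $a_{x_w}$. The ultrafilter $(\sigma_w)_*(w)$ is nonprincipal, by the definition of $x_w$. It contains an antichain of $T$, namely the set of minimal nodes outside $a_{x_w}$, and so it is not in $K_Z$. Intersecting a set given by $\Sep(\kappa)$ with one given by Lemma \ref{Q lemma}, we obtain $N\in\F_Z$ such that:
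\begin{enumerate}
\item[(a)] if $w\in W_0$, then $\sigma_w(\lambda)\notin N$ for $w$-most $\lambda$;
\item[(b)] if $w\in W$ and $x_w\notin Z$, then $N\cap a_{x_w}$ is finite.
\end{enumerate}
Choose $n(\alpha)$ such that $x_\alpha\rest k\in N$ for all $k>n(\alpha)$. By Lemma \ref{lifting functions}, let $m:\Lambda\to\omega$ be constant mod each $f(\alpha)$, with value $n(\alpha)$. Define $\tau(\lambda)$ to be the longest initial segment $t$ of $\sigma(\lambda)$ such that
$$t\rest k\in N\quad\text{whenever }m(\lambda)<k\leq|t|.$$

Let $w\in W$, and suppose that $m$ is constant mod $w$ with value $n$. If $x_w\rest k\notin N$ for some $k>n$, then $|\tau(\lambda)|<k$ for $w$-most $\lambda$. As $2^{<k}$ is finite, $\tau$ is constant mod $w$.

Suppose instead that $x_w\rest k\in N$ for all $k>n$. This is the case when $w=f(\alpha)$. By (b), $x_w\in Z$. For every $k$, $\tau(\lambda)$ extends $x_w\rest k$ for $w$-most $\lambda$. Moreover, $\tau(\lambda)\in a_{x_w}$ for $w$-most $\lambda$. This is clear if $w\notin W_0$. If $w\in W_0$, then for $w$-most $\lambda$ the node $\sigma_w(\lambda)$ is longer than $n$ and lies outside $N$, so $\tau(\lambda)$ is a proper initial segment of it. Thus $\tau_*(w)$ runs along $x_w$. This proves both (1) and (2).
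\end{proof}

\subsection{Main Theorem \ref{Main 1}}
By Proposition \ref{MA gives Sep}, Main Theorem \ref{Main 1} is a special case of the next theorem.

\begin{theorem}\label{General 1}
Let $\kappa$ be infinite, and assume $\MA_\kappa$ and $\Sep(\kappa)$. Let $f,g:\beta\kappa\to\beta\Lambda$ be embeddings, and suppose that $f(p)=g(q)$. Then $p\sqsubseteq q$ or $q\sqsubseteq p$.
\end{theorem}
\begin{proof}
By Lemma \ref{padding}, we may assume that there is $k_0:\Lambda\to\omega$ which is not constant mod any member of $W=f[\kappa]\cup g[\kappa]$. Let $r=f(p)=g(q)$.

Call a function from $\Lambda$ into a countable set \emph{$f$-small} if it is constant mod $f(\alpha)$ for $p$-most $\alpha$, and \emph{$g$-small} if it is constant mod $g(\gamma)$ for $q$-most $\gamma$. As in the countable case \cite{Blass}, these notions determine initial segments of the ultrapower $\omega^\Lambda/r$.

\begin{claim}
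Either every $f$-small function is $g$-small, or every $g$-small function is $f$-small.
\end{claim}
\begin{proof}
It is enough to consider functions into $\omega$. Suppose that $m$ is $f$-small and $m'\leq m$ on a set in $r$. For $p$-most $\alpha$, the function $m'$ is bounded on a set in $f(\alpha)$, and hence constant mod $f(\alpha)$. So $m'$ is $f$-small. The same holds for $g$. Since any two functions into $\omega$ are comparable mod $r$, the claim follows.
\end{proof}

By symmetry, assume that every $f$-small function is $g$-small. We prove that $p\sqsubseteq q$.

Apply Lemma \ref{normal form} to $f$ and $W$, obtaining $m$, $\tau$ and $\langle x_\alpha\mid\alpha<\kappa\rangle$. Apply it also to $g$, obtaining $\rho:\Lambda\to2^{<\omega}$ and distinct $y_\gamma\in2^\omega$ such that $\rho_*(g(\gamma))$ runs along $y_\gamma$ for all $\gamma<\kappa$. The function $m$ is $f$-small, and so it is $g$-small. Hence there are $B\in q$ and a function $\varphi$ on $B$ for which one of the following holds.
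\begin{enumerate}
\item[(I)] $\varphi:B\to2^{<\omega}$, and for each $\gamma\in B$, $\tau$ is constant mod $g(\gamma)$ with value $\varphi(\gamma)$.
\item[(II)] $\varphi:B\to\kappa$, and for each $\gamma\in B$, $\tau_*(g(\gamma))$ runs along $x_{\varphi(\gamma)}$.
\end{enumerate}

We combine $\tau$ and $\rho$ into one function $\pi$, whose values are finite sequences over a countable alphabet. In case (I), we treat $\tau(\lambda)$ as a single letter and put
$$\pi(\lambda)=\langle\tau(\lambda)\rangle^\frown\rho(\lambda),\qquad z_\gamma=\langle\varphi(\gamma)\rangle^\frown y_\gamma.$$
In case (II), we regard a pair of binary sequences of equal length as a sequence over $2\times2$. With $l(\lambda)=\min(|\tau(\lambda)|,|\rho(\lambda)|)$, we put
$$\pi(\lambda)=(\tau(\lambda)\rest l(\lambda),\ \rho(\lambda)\rest l(\lambda)),\qquad z_\gamma=(x_{\varphi(\gamma)},y_\gamma).$$
In both cases the $z_\gamma$, for $\gamma\in B$, are distinct, and $\pi_*(g(\gamma))$ runs along $z_\gamma$. Let $Z=\{z_\gamma\mid\gamma\in B\}$ and let $R:K_Z\to\beta B$ be given by Corollary \ref{retraction}. Since $r=g(q)$, that corollary yields
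$$\pi_*(r)\in K_Z\qquad\text{and}\qquad R(\pi_*(r))=q.$$

\begin{claim}
The set $A=\{\alpha<\kappa\mid\pi_*(f(\alpha))\in K_Z\}$ belongs to $p$.
\end{claim}
\begin{proof}
The function $\pi$ is not $g$-small, so it is not $f$-small. Thus $\pi_*(f(\alpha))$ is nonprincipal for $p$-most $\alpha$. If $A\notin p$, then $\Sep(\kappa)$ gives $N\in\F_Z$ such that $N\notin\pi_*(f(\alpha))$ for $p$-most $\alpha$. But then $N\notin\pi_*(f(p))=\pi_*(r)$, whereas $\pi_*(r)\in K_Z$.
\end{proof}

Since $K_Z$ is closed, $h=R\circ\pi_*\circ f$ is defined on $\beta A$. It is a continuous map into $\beta B$, and $h(p)=q$. By Lemma \ref{local}, it remains to show that $h$ is injective.

In case (I), let $S\subseteq2^{<\omega}$. The set of nonempty sequences whose first letter is in $S$ codes $\varphi^{-1}[S]$. So for $\alpha\in A$ we have $\varphi^{-1}[S]\in h(\alpha)$ iff $\tau^{-1}[S]\in f(\alpha)$. By continuity, $\varphi_*\circ h=\tau_*\circ f$ on $\beta A$. The map $\tau_*\circ f$ is injective by Corollary \ref{retraction}, because $\tau_*(f(\alpha))$ runs along $x_\alpha$. Hence $h$ is injective.

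In case (II), let $\alpha\in A$. The set of pairs $(t,t')$ with $t\in a_{x_\alpha}$ codes $\varphi^{-1}\{\alpha\}$, and it belongs to $\pi_*(f(\alpha))$. So $\varphi^{-1}\{\alpha\}\in h(\alpha)$. It follows that $\varphi_*\circ h$ is the identity on $\beta A$, and again $h$ is injective.
\end{proof}

Over uncountable sets, the Rudin--Frol\'ik order is often defined by a stronger requirement. Write $p\leq_{RF}r$ if $p\sqsubseteq r$ is witnessed by an embedding $f$ for which there are pairwise disjoint sets $\Lambda_\alpha\in f(\alpha)$.

\begin{corollary}\label{strong RF}
Assume $\MA_\kappa$ and $\Sep(\kappa)$. If $p,q\in\beta\kappa$, $p\leq_{RF}r$ and $q\leq_{RF}r$, then $p\leq_{RF}q$ or $q\leq_{RF}p$.
\end{corollary}
\begin{proof}
Follow the proof of Theorem \ref{General 1}. The use of Lemma \ref{padding} preserves the existence of the disjoint sets $\Lambda_\alpha\in f(\alpha)$, and we may assume that they cover $\Lambda$. In the proof of Lemma \ref{normal form}, take $m_i$ and $m$ to have the values $x_\alpha(i)$ and $n(\alpha)$ on all of $\Lambda_\alpha$. Then $\tau=\sigma$, so $|\tau(\lambda)|=k_0(\lambda)$ and case (I) does not occur. In case (II), the sets $\varphi^{-1}\{\alpha\}\in h(\alpha)$ are pairwise disjoint. Hence the embedding constructed in Lemma \ref{local} witnesses $p\leq_{RF}q$.
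\end{proof}

Our proof of $\Sep(\omega_1)$ meets $\aleph_2$ dense sets, which leaves the following open.

\begin{question}
Does $\MA_{\aleph_1}$, or PFA, imply a negative answer to Question \ref{Dow question}?
\end{question}

\section{Incomparable predecessors}
Throughout this section $\kappa$ is uncountable, $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$. In particular, $\kappa$ is regular. \emph{Almost all} $\alpha<\kappa$ means all but boundedly many. We denote the quotient of $P(\kappa)$ by the bounded sets by $P(\kappa)/\bd$, and the class of $A$ by $[A]$. Uniform ultrafilters on $\kappa$ are also viewed as ultrafilters on $P(\kappa)/\bd$.

\begin{theorem}\label{General 2}
Let $p$ be a countably incomplete weak $P_{\kappa^+}$-point of $U(\kappa)$. Then there are $q,r\in U(\kappa)$ such that $p\sqsubseteq r$, $q\sqsubseteq r$, $p\not\sqsubseteq q$ and $q\not\sqsubseteq p$.
\end{theorem}

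If there is no measurable cardinal $\leq\kappa$, then every uniform ultrafilter on $\kappa$ is countably incomplete. So Main Theorem \ref{Main 2} follows from this and Theorem \ref{Baker-Kunen}.

\subsection{A copy of $U(\kappa)$}
Dow's nontrivial copy of $\beta\omega\setminus\omega$ \cite{Dow14} is built over $\omega\times2^{\omega_1}$, using an Aronszajn tree. We work over $\kappa\times2^{\kappa^+}$ and use the following coherent family. Such a family can be read off Todor\v{c}evi\'c's function $\rho$ \cite{Tod07}, but a direct construction is short.

\begin{lemma}\label{coherent}
There are sets $z^\xi_\alpha\subseteq\xi$ of size less than $\kappa$, for $\xi<\kappa^+$ and $\alpha<\kappa$, such that whenever $\zeta<\xi$, almost all $\alpha$ satisfy $\zeta\in z^\xi_\alpha$ and $z^\xi_\alpha\cap\zeta=z^\zeta_\alpha$.
\end{lemma}
\begin{proof}
Let $z^0_\alpha=\emptyset$ and $z^{\xi+1}_\alpha=z^\xi_\alpha\cup\{\xi\}$. For a limit $\xi$, fix an increasing cofinal sequence $\langle\xi_i\mid i<\cf(\xi)\rangle$. For each $i$ choose $\alpha_i\in[i,\kappa)$ such that $z^{\xi_i}_\alpha\cap\xi_j=z^{\xi_j}_\alpha$ for all $j<i$ and $\alpha\geq\alpha_i$. Put $z^\xi_\alpha=\bigcup\{z^{\xi_i}_\alpha\mid\alpha_i\leq\alpha\}$. This set has size less than $\kappa$, and $z^\xi_\alpha\cap\xi_i=z^{\xi_i}_\alpha$ whenever $\alpha\geq\alpha_i$. So the required property passes from the $\xi_i$ to $\xi$.
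\end{proof}

Use the notation of Section \ref{Cohen section} with $\theta=\kappa^+$. The algebra $P(\kappa)$ has a free subalgebra on $2^\kappa\geq|\B|$ generators, and $\B$ is complete. By Sikorski's extension theorem, $P(\kappa)$ maps homomorphically onto $\B$. Combining this with Lemma \ref{padding}, fix a surjective homomorphism $\psi:P(\kappa)\to\B$ and a function $k_0:\kappa\to\omega$ such that $\psi(k_0^{-1}\{i\})=0$ for all $i<\omega$.

For $B\subseteq\kappa\times\kappa$, let $B_\alpha=\{\gamma\mid(\alpha,\gamma)\in B\}$. For $\xi<\kappa^+$, define
\begin{align*}
\mathcal A_\xi&=\{B\subseteq\kappa\times\kappa\mid\psi(B_\alpha)\in\B_\xi\text{ for all }\alpha<\kappa\},\\
\Phi_\xi(B)&=\{\alpha<\kappa\mid\psi(B_\alpha)\in u[z^\xi_\alpha]\}.
\end{align*}
The $\mathcal A_\xi$ form an increasing chain of subalgebras with union $P(\kappa\times\kappa)$, and each $\Phi_\xi:P(\kappa\times\kappa)\to P(\kappa)$ is a homomorphism. By Lemmas \ref{translation} and \ref{coherent}, for all $\xi<\eta<\kappa^+$ there is $\alpha_0<\kappa$ such that
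\begin{equation}\label{uniform coherence}
\Phi_\xi(B)\setminus\alpha_0=\Phi_\eta(B)\setminus\alpha_0\quad\text{for every }B\in\mathcal A_\xi.
\end{equation}
We therefore obtain a homomorphism $\Phi:P(\kappa\times\kappa)\to P(\kappa)/\bd$ by setting $\Phi(B)=[\Phi_\xi(B)]$ for any $\xi$ with $B\in\mathcal A_\xi$. Note that for $A\subseteq\kappa$ and $i<\omega$,
\begin{equation}\label{values}
\Phi_\xi(A\times\kappa)=A\qquad\text{and}\qquad\Phi_\xi(\kappa\times k_0^{-1}\{i\})=\emptyset.
\end{equation}
In particular, $\Phi$ is onto.

Fix $p$ as in Theorem \ref{General 2}, and let $q=\Phi^{-1}[p]$. This is an ultrafilter on $\kappa\times\kappa$. Its projection to the first coordinate is $p$, so it is uniform. We shall show that $q$, transferred to $\kappa$ by a bijection, is as required.

\subsection{A common upper bound}
The next proposition is a concrete instance of the problem of representing a $\sigma$-complete algebra as a quotient of a complete one, which was studied by Dow and Vermeer \cite{DV}.

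\begin{proposition}\label{gluing}
There are surjective homomorphisms $F:\B\to P(\kappa)$ and $G:\B\to P(\kappa\times\kappa)$ such that $[F(b)]=\Phi(G(b))$ for all $b\in\B$.
\end{proposition}
\begin{proof}
Enumerate $P(\kappa\times\kappa)$ as $\langle B^\zeta\mid\zeta<\kappa^+\rangle$, and define
$$G(b)=\{v\in\kappa\times\kappa\mid b\in u[\{\zeta\mid v\in B^\zeta\}]\}.$$
Then $G$ is a homomorphism and $G(e_\zeta)=B^\zeta$, so $G$ is onto.

For $\xi<\kappa^+$ we have $|\B_\xi|\leq\kappa^{\aleph_0}=\kappa$. So there is an increasing sequence $\langle\nu_\xi\mid\xi<\kappa^+\rangle$ in $\kappa^+$ with $G[\B_\xi]\subseteq\mathcal A_{\nu_\xi}$. Let
$$V^\xi_\alpha=\{b\in\B_\xi\mid\alpha\in\Phi_{\nu_\xi}(G(b))\}.$$
This is an ultrafilter on $\B_\xi$. By (\ref{uniform coherence}),
\begin{equation}\label{V coherence}
\text{if }\zeta<\xi,\text{ then }V^\xi_\alpha\cap\B_\zeta=V^\zeta_\alpha\text{ for almost all }\alpha.
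\end{equation}

By recursion on $\xi<\kappa^+$ we define ultrafilters $U^\xi_\alpha$ on $\B_\xi$, for $\alpha<\kappa$. For every $\alpha$ they will increase with $\xi$, and they will satisfy:
\begin{enumerate}
\item[$(*)_\xi$] if $J\subseteq\xi$ and $|J|<\kappa$, then $U^\xi_\alpha\cap\B_J=V^\xi_\alpha\cap\B_J$ for almost all $\alpha$.
\end{enumerate}
Start with $U^0_\alpha=\{1\}$.

At a successor stage, let $U^{\xi+1}_\alpha$ be generated by $U^\xi_\alpha$ and whichever of $e_\xi,-e_\xi$ belongs to $V^{\xi+1}_\alpha$. Then $(*)_{\xi+1}$ follows from $(*)_\xi$, (\ref{V coherence}) and the description of $\B_{J\cup\{\xi\}}$ in Section \ref{Cohen section}.

If $\cf(\xi)>\omega$, then $\B_\xi=\bigcup_{\zeta<\xi}\B_\zeta$, and we take unions. For $J$ bounded in $\xi$, $(*)_\xi$ follows from the induction hypothesis and (\ref{V coherence}). If $J$ is unbounded in $\xi$ and $|J|<\kappa$, then $\B_J=\bigcup_{\zeta\in J}\B_{J\cap\zeta}$. So this case follows from the bounded one and the regularity of $\kappa$.

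Finally, suppose that $\xi$ is the supremum of a strictly increasing sequence $\langle\xi_n\mid n<\omega\rangle$. Write $\xi=\bigcup_{i<\kappa}J_i$, where the $J_i$ form a $\subseteq$-increasing chain of sets of size less than $\kappa$. By the induction hypothesis and (\ref{V coherence}), for each $i<\kappa$ there is $\alpha_i<\kappa$ such that $U^{\xi_n}_\alpha$ and $V^\xi_\alpha$ agree on $\B_{J_i\cap\xi_n}$ for all $n<\omega$ and $\alpha\geq\alpha_i$. For $\alpha<\kappa$, consider
$$\bigcup_{n<\omega}U^{\xi_n}_\alpha\ \cup\ \bigcup\{V^\xi_\alpha\cap\B_{J_i}\mid\alpha_i\leq\alpha\}.$$
Each of the two unions is the union of a chain, and so it is closed under finite meets. By Lemma \ref{amalgamation}, the whole family has the finite intersection property. Extend it to an ultrafilter $U^\xi_\alpha$ on $\B_\xi$. Every $J\subseteq\xi$ of size less than $\kappa$ is contained in some $J_i$, so $(*)_\xi$ holds. This ends the recursion.

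Define $F(b)=\{\alpha<\kappa\mid b\in\bigcup_{\xi<\kappa^+}U^\xi_\alpha\}$. This is a homomorphism. Given $b$, choose $\xi$ and a countable $J\subseteq\xi$ with $b\in\B_J$. By $(*)_\xi$, we have $[F(b)]=[\Phi_{\nu_\xi}(G(b))]=\Phi(G(b))$. To see that $F$ is onto, let $A\subseteq\kappa$ and choose $\zeta$ with $B^\zeta=A\times\kappa$. By the successor step and (\ref{values}), $F(e_\zeta)=\Phi_{\nu_{\zeta+1}}(A\times\kappa)=A$.
\end{proof}

\begin{corollary}\label{upper bound}
There is $r\in U(\kappa)$ such that $p\sqsubseteq r$ and $q\sqsubseteq r$.
\end{corollary}
\begin{proof}
Let $f:\beta\kappa\to\beta\kappa$ and $g:\beta(\kappa\times\kappa)\to\beta\kappa$ be the embeddings with $\hat f=F\circ\psi$ and $\hat g=G\circ\psi$. For $X\subseteq\kappa$,
$$X\in f(p)\iff F(\psi(X))\in p\iff\Phi(G(\psi(X)))\in p\iff X\in g(q).$$
Let $r=f(p)=g(q)$. If $X\in r$, then $\hat f$ maps $P(X)$ onto the power set of $\hat f(X)\in p$. So $2^{|X|}\geq2^\kappa>\kappa^{<\kappa}$, and $|X|=\kappa$.
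\end{proof}

\subsection{Main Theorem \ref{Main 2}}
It remains to prove that $p$ and $q$ are incomparable. We need a lemma in the spirit of Frol\'ik's theorem on fixed points of embeddings \cite{Frolik68}.

Let $\Psi:P(\Lambda)\to P(\kappa)/\bd$ be a homomorphism and let $m:\Lambda\to\omega$. Choose pairwise disjoint representatives $X_k$ of the classes $\Psi(m^{-1}\{k\})$. Let $m^\Psi:\kappa\to\omega+1$ have the value $k$ on $X_k$, and the value $\omega$ outside $\bigcup_kX_k$. Since a countable union of bounded sets is bounded, $m^\Psi$ is determined almost everywhere. We use two simple facts.
\begin{enumerate}
\item $\min(m,m')^\Psi=\min(m^\Psi,(m')^\Psi)$ almost everywhere. This holds because $\{\alpha\mid m^\Psi(\alpha)\leq k\}$ represents $\Psi(\{\lambda\mid m(\lambda)\leq k\})$ for each $k<\omega$.
\item If $\Psi$ is onto, then every $n:\kappa\to\omega$ equals some $m^\Psi$ almost everywhere. The proof is that of Lemma \ref{lifting functions}.
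\end{enumerate}

\begin{lemma}\label{parity}
Let $\Psi,H:P(\Lambda)\to P(\kappa)/\bd$ be homomorphisms such that $H$ is onto and $\Psi^{-1}[p]=H^{-1}[p]$. There are no $m:\Lambda\to\omega$ and $X\in p$ such that $m^\Psi<\omega$ and $m^H=\omega$ on $X$.
\end{lemma}
\begin{proof}
Suppose otherwise. We define functions $m=m_0\geq m_1\geq\cdots$ from $\Lambda$ to $\omega$ such that, almost everywhere on $X$,
$$m_k^\Psi\leq m_k^H\qquad\text{and}\qquad m_{k+1}^H=m_k^\Psi.$$
The inequality holds for $k=0$. Given $m_k$, the function $m_k^\Psi\leq m^\Psi$ is finite almost everywhere on $X$. So there is $m'$ with $(m')^H=m_k^\Psi$ almost everywhere on $X$. Let $m_{k+1}=\min(m_k,m')$. Then $m_{k+1}^H=\min(m_k^H,m_k^\Psi)=m_k^\Psi\geq m_{k+1}^\Psi$ almost everywhere on $X$, as required.

After removing a bounded set from $X$, we may assume the following for every $\alpha\in X$. The sequence $\langle m_k^\Psi(\alpha)\mid k<\omega\rangle$ is a nonincreasing sequence of natural numbers, and $\langle m_k^H(\alpha)\mid k<\omega\rangle$ is the same sequence preceded by $\omega$.

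Let $\ell(\lambda)$ be the least $k$ with $m_{k+1}(\lambda)=m_k(\lambda)$, and let $E=\{\lambda\mid\ell(\lambda)\text{ is even}\}$. For a tuple $\vec n$ of natural numbers of the form $n_0>\dots>n_k=n_{k+1}$, put
$$X_{\vec n}=\{\alpha\in X\mid m_i^\Psi(\alpha)=n_i\text{ for all }i\leq k+1\}.$$
Then
\begin{align*}
[X_{\vec n}]&\leq\Psi\Bigl(\bigcap_{i\leq k+1}m_i^{-1}\{n_i\}\Bigr)\leq\Psi(\ell^{-1}\{k\}),\\
[X_{\vec n}]&\leq H\Bigl(\{\lambda\mid m_0(\lambda)>n_0\}\cap\bigcap_{i\leq k+1}m_{i+1}^{-1}\{n_i\}\Bigr)\leq H(\ell^{-1}\{k+1\}).
\end{align*}
So $[X_{\vec n}]$ lies below the symmetric difference of $\Psi(E)$ and $H(E)$. The countably many sets $X_{\vec n}$ cover $X$, so the same is true of $[X]$. Hence exactly one of $\Psi(E)$ and $H(E)$ belongs to $p$. This contradicts $\Psi^{-1}[p]=H^{-1}[p]$.
\end{proof}

\begin{proposition}\label{not down}
$q\not\sqsubseteq p$.
\end{proposition}
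\begin{proof}
Suppose that $h:\beta(\kappa\times\kappa)\to\beta\kappa$ is an embedding with $h(q)=p$. Then $H=\Phi\circ\hat h$ maps $P(\kappa)$ onto $P(\kappa)/\bd$, and $H^{-1}[p]=p$. Let $\Psi:P(\kappa)\to P(\kappa)/\bd$ be the quotient map. By Lemma \ref{lifting functions}, there is $m:\kappa\to\omega$ with $\hat h(m^{-1}\{i\})=\kappa\times k_0^{-1}\{i\}$ for all $i$. By (\ref{values}), $m^H$ is constantly $\omega$, whereas $m^\Psi=m$. This contradicts Lemma \ref{parity}.
\end{proof}

\begin{proposition}\label{not up}
$p\not\sqsubseteq q$.
\end{proposition}
\begin{proof}
Suppose that $h:\beta\kappa\to\beta(\kappa\times\kappa)$ is an embedding with $h(p)=q$. Let $w_\alpha=\{A\subseteq\kappa\mid A\times\kappa\in h(\alpha)\}$. Since $q$ projects to $p$,
\begin{equation}\label{self limit}
A\in p\iff A\in w_\alpha\text{ for $p$-most }\alpha.
\end{equation}
As $\kappa$ is regular, an ultrafilter on $\kappa$ which is not uniform contains a bounded set. So there is $X\in p$ for which one of the following three cases holds.

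\medskip
\noindent\emph{Case 1: $w_\alpha$ is uniform for all $\alpha\in X$.} By (\ref{self limit}), $p$ is in the closure of $\{w_\alpha\mid\alpha\in X'\}$ for every $X'\in p$. Since $p$ is a weak $P_{\kappa^+}$-point, we may shrink $X$ so that $w_\alpha=p$ for all $\alpha\in X$. Since $p$ is countably incomplete, there is $n:\kappa\to\omega$ which is not constant mod $p$. Let $m(\alpha,\gamma)=n(\alpha)$ and $H(B)=[\hat h(B)]$. Then $H$ is onto and $H^{-1}[p]=q=\Phi^{-1}[p]$. By (\ref{values}), $m^\Phi=n$. On the other hand, each set $\hat h(m^{-1}\{i\})$ is disjoint from $X$, so $m^H=\omega$ on $X$. This contradicts Lemma \ref{parity}.

\medskip
\noindent\emph{Case 2: $[0,\alpha)\in w_\alpha$ for all $\alpha\in X$.} Define $A\subseteq\kappa$ by recursion, putting $\alpha\in A$ iff $A\cap\alpha\notin w_\alpha$. For $\alpha\in X$ we then have $\alpha\in A$ iff $A\notin w_\alpha$. This contradicts (\ref{self limit}).

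\medskip
\noindent\emph{Case 3: for each $\alpha\in X$ there is $\delta_\alpha<\kappa$ with $[\alpha,\delta_\alpha)\in w_\alpha$.} Using the club of closure points of $\alpha\mapsto\delta_\alpha$, partition $\kappa$ into a family $\mathcal I$ of bounded intervals such that
\begin{equation}\label{blocks}
I\times\kappa\in h(\alpha)\quad\text{whenever }I\in\mathcal I\text{ and }\alpha\in X\cap I.
\end{equation}
For $\zeta<\kappa^+$ choose $E_\zeta\subseteq\kappa$ with $\psi(E_\zeta)=e_\zeta$. We have $\kappa\times E_\zeta\in\mathcal A_{\zeta+1}$, and $\zeta\in z^{\zeta+1}_\alpha$ for almost all $\alpha$. Thus $\kappa\times E_\zeta\in q$, and so
$$A_\zeta=\{\alpha\in X\mid\kappa\times E_\zeta\in h(\alpha)\}\in p.$$
For $\zeta<\kappa^+$ and $I\in\mathcal I$, let $C(\zeta,I)=\{\zeta'<\kappa^+\mid A_{\zeta'}\cap I=A_\zeta\cap I\}$. Since $\kappa^{<\kappa}=\kappa$, there are at most $\kappa$ such sets. Pick $\zeta^*$ outside the union of those which have size at most $\kappa$. Then every $C(\zeta^*,I)$ has size $\kappa^+$. So there is $\xi<\kappa^+$ such that $|C(\zeta^*,I)\cap\xi|=\kappa$ for all $I\in\mathcal I$. The set $\bigcup_{\alpha\in I}z^\xi_\alpha$ has size less than $\kappa$, and hence we can choose
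$$\zeta_I\in(C(\zeta^*,I)\cap\xi)\setminus\bigcup_{\alpha\in I}z^\xi_\alpha.$$

Let $B=\bigcup_{I\in\mathcal I}I\times E_{\zeta_I}$. Then $B\in\mathcal A_\xi$ and $\Phi_\xi(B)=\emptyset$, so $B\notin q$. However, suppose that $\alpha\in A_{\zeta^*}$, and let $I\in\mathcal I$ contain $\alpha$. Then $\alpha\in A_{\zeta_I}$, and (\ref{blocks}) gives $I\times E_{\zeta_I}\in h(\alpha)$. So $B\in h(\alpha)$ for every $\alpha\in A_{\zeta^*}$. It follows that $B\in h(p)=q$, a contradiction.
\end{proof}

Corollary \ref{upper bound} and Propositions \ref{not down} and \ref{not up} prove Theorem \ref{General 2}, and with it Main Theorem \ref{Main 2}. The hypothesis $2^\kappa=\kappa^+$ was used only in Proposition \ref{gluing}.

\begin{question}
Does CH alone imply a positive answer to Question \ref{Dow question}? Does ZFC prove that the analogue of Theorem \ref{classical} fails for some $\beta\kappa$?
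\end{question}

\section{A first failure at $\omega_2$}
The two main theorems can be applied to consecutive cardinals in a single model. For this we need a rich function which survives forcing. Fix injections $i_\eta:\eta\to\omega_1$ for $\eta<\omega_2$, and for $\xi<\eta$ let
$$d(\xi,\eta)=\{\alpha\mid\alpha<i_\eta(\xi)\}.$$
If $I\subseteq\omega_2$ has size $\aleph_2$, then $I\cap\eta$ is uncountable for some $\eta\in I$, and $i_\eta[I\cap\eta]$ is unbounded in $\omega_1$. So $d$ is rich, and it remains rich in every extension with the same cardinals. In particular, Theorem \ref{coloring} is not needed for $\kappa=\omega_1$.

\begin{proof}[Proof of Theorem \ref{Independence}]
Start with a model of GCH. There the answer to Question \ref{Dow question} is positive, by Main Theorem \ref{Main 2}.

Force with a finite support iteration of length $\omega_2$ of ccc posets of size at most $\aleph_2$. Every initial segment of such an iteration is ccc and has a dense subset of size at most $\aleph_2$, so $\aleph_2$ names suffice for the subsets of $\omega_1$ which it adds. Every subset of $\omega_1$ in the final model appears at an earlier stage. By the usual bookkeeping, we can therefore arrange that the final model satisfies $\MA$ and $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, and that for each pair $Z,\vec c$ in it which is as in Lemma \ref{the forcing} with $\kappa=\omega_1$, we have forced with $\mathbb P(d,Z,\vec c)$ at some stage. Counting names also gives $2^{\aleph_2}=\aleph_3$.

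The sets $N_\xi$ added at such a stage still belong to $\F_Z$ and satisfy (\ref{small intersections}) in the final model, and $d$ is still rich there. By Proposition \ref{MA gives Sep}, $\Sep(\omega_1)$ holds. By Theorem \ref{General 1}, the analogue of Theorem \ref{classical} holds for $\beta\omega_1$, so the answer to Question \ref{Dow question} is negative. Finally, $\aleph_2^{<\aleph_2}=\aleph_2$ and $2^{\aleph_2}=\aleph_3$, so Main Theorem \ref{Main 2} shows that the analogue fails for $\beta\omega_2$.
\end{proof}

\end{document}
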